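\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{comm}{Comment}[section]

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mass}{\mathbf{m}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf THE ISOMETRY CLASSES OF L\'EVY TREES AND OF INHOMOGENEOUS CONTINUUM RANDOM TREES.}
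\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the mass measure of a L\'evy forest of infinite variation, or of an inhomogeneous continuum random tree, is determined by the metric if and only if the tree is compact. For every compact inhomogeneous tree we recover the mass measure by counting small subtrees, with no gauge function and no regularity assumption. In the non-compact case the metric retains nothing of the parameters: all the trees can be coupled to be isometric to an explicit universal random tree, which we characterise by three axioms. In particular, any two height processes that fail Grey's condition can be coupled so that each is a time change of the other. This classifies both families up to isometry.
\end{abstract}

\section{Introduction}

Two families of continuum random trees extend Aldous's Brownian tree. The L\'evy trees of Le Gall and Le Jan \cite{LGLJ} describe large Galton-Watson trees (see Duquesne and Le Gall \cite{DLG02,DLG05}). The inhomogeneous continuum random trees (ICRT) of Aldous, Camarri and Pitman \cite{AP,CP} describe large uniform trees with prescribed degrees (see Blanc-Renaudie \cite{BR2}). Each of these trees comes with a metric and with a mass measure.

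A recurrent aim of their fractal theory is to show that the second is a function of the first. For compact L\'evy trees this follows from the approximation of local times in \cite{DLG05}. More precise results identify the mass measure with a Hausdorff measure in the Brownian case \cite{DLG06}, and with a packing measure under a doubling assumption (Duquesne \cite{Du}). Both families also contain non-compact trees. Blanc-Renaudie \cite{BR} proves the compactness criterion for ICRTs conjectured in \cite{AMP}, and Duquesne and Winkel \cite{DW26} have recently obtained the non-compact L\'evy forests of infinite variation as Gromov-Prokhorov limits of Galton-Watson forests. In this paper we ask, for all these trees, what the metric determines. We show that it determines the mass measure exactly in the compact case, and that non-compact trees with different parameters are one and the same random metric space.

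\medskip

Let us fix the setting. All $\bR$-trees $(\cT,d,\rho)$ are complete, separable and rooted, and all isometries preserve the root. We write $|\sigma|=d(\rho,\sigma)$ for the height of $\sigma$. The connected components of $\cT\setminus\{\sigma\}$ that do not contain $\rho$ are the \emph{subtrees above $\sigma$}, and $\sigma\neq\rho$ is a \emph{branch point} if there are at least two of them. For two random trees we write
$$\cT_1\simeq\cT_2$$
if they can be coupled so as to be almost surely isometric. For compact trees, this says that they have the same law on the Gromov-Hausdorff space.

We consider critical or subcritical branching mechanisms
\begin{equation}\label{psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\pi(dr),
\qquad \lim_{\lambda\to\infty}\psi'(\lambda)=\infty ,
\end{equation}
where $\alpha,\beta\geq0$ and $\int(r\wedge r^2)\pi(dr)<\infty$. The second condition in (\ref{psi}) means that the spectrally positive L\'evy process $X$ with Laplace exponent $\psi$ has infinite variation. Let $H$ be the lower semicontinuous height process of $X$ (\cite{DLG02}, Section 1.2), let $x>0$ and let $\zeta$ be the hitting time of $-x$ by $X$. The \emph{$(\psi,x)$-L\'evy forest} is the tree $\cT$ coded by $(H_t)_{t\leq\zeta}$, and its mass measure $\mass$ is the image of Lebesgue measure on $[0,\zeta]$ (see Section \ref{levysec}). It consists of countably many L\'evy trees with a common root. The process $H$ is continuous, and $\cT$ is compact, if and only if \emph{Grey's condition} holds:
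\begin{equation}\label{grey}
\int^\infty\frac{d\lambda}{\psi(\lambda)}<\infty .
\end{equation}
It fails for instance for $\psi(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda$.

The universal trees are built as follows. Take a half-line, rooted at its origin, and mark on it an infinite i.i.d.\ sample of the standard exponential law. At each mark attach countably many new half-lines by their origins. Repeat this independently on every new half-line, and so on. We denote by $\cU_1$ the completion of the resulting tree, and by $\cU_\infty$ the tree obtained by gluing a sequence of independent copies of $\cU_1$ at their roots.

\begin{theorem}\label{levyth}
For $i=1,2$, let $\psi_i$ satisfy (\ref{psi}), let $x_i>0$ and let $\cT_i$ be the $(\psi_i,x_i)$-L\'evy forest, coded by $(H^i_t)_{t\leq\zeta_i}$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\cT_1\simeq\cT_2$.
\item[(ii)] Under some coupling, there is a.s.\ an increasing homeomorphism $\varphi:[0,\zeta_1]\to[0,\zeta_2]$ such that $H^2_{\varphi(t)}=H^1_t$ for all $t$.
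\item[(iii)] Either both $\psi_1$ and $\psi_2$ fail (\ref{grey}), or $x_1\psi_1(\lambda/x_1)=x_2\psi_2(\lambda/x_2)$ for all $\lambda\geq 0$.
\end{itemize}
Moreover, if $\psi_1$ fails (\ref{grey}), then $\cT_1\simeq\cU_\infty$ and, whatever $\psi_2$ is, $\cT_2$ embeds isometrically in $\cT_1$ under some coupling.
\end{theorem}

An ICRT has a parameter $\theta=(\theta_i)_{i\geq0}$ with $\theta_0\geq0$, $\theta_1\geq\theta_2\geq\dots\geq0$, $\sum_{i\geq0}\theta_i^2=1$, and either $\theta_0>0$ or $\sum\theta_i=\infty$. Its construction is recalled in Section \ref{icrtsec}. By \cite{BR} (Theorem 3.3 and Section 6), it is a.s.\ compact if
\begin{equation}\label{amp}
\int^\infty\frac{dy}{y\big(\theta_0^2y+\sum_{i\geq1}\theta_i(1-e^{-\theta_iy})\big)}<\infty ,
\end{equation}
and a.s.\ non-compact otherwise. Let $\cT^\sigma$ be the set of the descendants of $\sigma$, including $\sigma$. When $\cT$ is compact, we set
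$$A_\varepsilon=\Big\{\sigma\in\cT:\ \sup_{\sigma'\in\cT^\sigma}d(\sigma,\sigma')=\varepsilon\Big\} .$$
The trees $\cT^\sigma$, $\sigma\in A_\varepsilon$, are disjoint and have height $\varepsilon$, so $A_\varepsilon$ is finite. Let $\nu_\varepsilon$ be the uniform probability measure on $A_\varepsilon$ (and $\nu_\varepsilon=\delta_\rho$ if $A_\varepsilon$ is empty).

\begin{theorem}\label{icrtth}
Let $\cT$ be the ICRT with parameter $\theta$ and mass measure $\mass$.
\begin{itemize}
\item[(i)] If (\ref{amp}) holds, then the Prokhorov distance between $\nu_\varepsilon$ and $\mass$ tends to $0$ in probability as $\varepsilon\to0$. Moreover, any ICRT $\cT'$ such that $\cT'\simeq\cT$ has parameter $\theta$.
\item[(ii)] If (\ref{amp}) fails, then $\cT\simeq\cU_1$.
\end{itemize}
\end{theorem}

A \emph{metric rule} assigns a Borel measure $M_T$ to every $\bR$-tree $T$, in such a way that each isometry from $T$ onto $T'$ sends $M_T$ to $M_{T'}$. Hausdorff and packing measures are examples. We call the mass measure of a random tree \emph{intrinsic} if $\mass=M_\cT$ a.s.\ for some metric rule, which may depend on the law of the tree.

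\begin{theorem}\label{massth}
Let $\cT$ be a L\'evy forest satisfying (\ref{psi}), or an ICRT. Its mass measure is intrinsic if and only if $\cT$ is a.s.\ compact. In the non-compact case, let $M$ be any metric rule such that the $M_\cT$-measures of the balls centred at branch points are random variables. Then a.s.\ $M_\cT(O)\in\{0,\infty\}$ for every open set $O\subset\cT\setminus\{\rho\}$.
\end{theorem}

The non-compact parts of these results rest on a characterisation of $\cU_1$ and $\cU_\infty$. We consider random trees, defined on standard probability spaces, whose branch points are dense and are listed as a sequence $(b_j)_{j\geq1}$ such that the $|b_j|$ and the $d(b_i,b_j)$ are random variables. We take them to be \emph{ordered}: the subtrees above the root, and those above each branch point, are totally ordered in a measurable way. If no order is given, we order subtrees by means of i.i.d.\ uniform labels.

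\begin{definition}\label{gendef}
Such a tree is \emph{generic with root degree} $k\in\{1,\infty\}$ if the following holds.
\begin{itemize}
\item[(G1)] A.s.\ there are $k$ subtrees above the root. The subtrees above each branch point, and above the root if $k=\infty$, form a dense order without first or last element. Every subtree above the root or above a branch point is unbounded.
\item[(G2)] For every $n\geq1$ and every Lebesgue-null Borel set $A\subset(0,\infty)^n$, a.s.\ no $n$ distinct branch points $c_1,\dots,c_n$ satisfy $(|c_1|,\dots,|c_n|)\in A$.
\item[(G3)] For every $n\geq0$ and every Borel set $A\subset(0,\infty)^{n+1}$, a.s.\ for all branch points $e,c_1,\dots,c_n$, the set $\{t<|e|:(|c_1|,\dots,|c_n|,t)\in A\}$ either is Lebesgue-null or contains the height of a branch point that lies on the geodesic $\seg{\rho}{e}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{genth}
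The trees $\cU_1$ and $\cU_\infty$ are generic. Two generic trees with the same root degree can be coupled so that a.s.\ an order-preserving isometry maps one onto the other. A random tree with dense branch points that satisfies (G2) embeds isometrically, under some coupling, in any generic tree with infinite root degree.
\end{theorem}

\begin{comm}
{\bf (a)} A generic tree remains generic when it is conditioned on an event of positive probability. By Theorem \ref{genth}, every real-valued measurable isometry invariant of a non-compact L\'evy forest is therefore a.s.\ equal to a constant, which depends neither on $\psi$ nor on $x$. Yet the isometry class is not deterministic. By (G2), two independent copies have disjoint sets of branching heights, so they are a.s.\ not isometric.

\smallskip\noindent
{\bf (b)} Each subtree above the root of a generic tree, with the root added, is generic with root degree one. Hence a single tree of a non-compact L\'evy forest can be coupled to be isometric to any non-compact ICRT, for instance the one with $\theta_0=0$ and $\theta_i$ proportional to $1/i$.

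\smallskip\noindent
{\bf (c)} No choice of gauge extends the main theorem of \cite{Du} beyond (\ref{grey}). Indeed, in a generic tree, a set that is dense in some ball contains infinite $\delta$-separated subsets for all small $\delta$, so its packing pre-measure is infinite. By Baire's theorem, no packing measure is $\sigma$-finite on a ball. Theorem \ref{massth} shows that all other metric constructions fail as well.

\smallskip\noindent
{\bf (d)} The closest earlier result we know is due to Tsirelson \cite{Ts}. He shows that many random dense countable subsets of an interval, such as the Brownian local minimisers and an infinite uniform sample, can be coupled to be equal. Our relation $\simeq$ is modelled on his notion of equality in law, and Lemma \ref{select} is a conditional form of the selector lemma in Section 3 of \cite{Ts}. We combine it with Cantor's back-and-forth method. The outcome may be compared with the uniqueness of the countable random graph and with Vershik's theorem on random metric spaces and the Urysohn space \cite{Ve}. In those two cases, however, the universal object is deterministic.

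\smallskip\noindent
{\bf (e)} We do not treat branching mechanisms of finite variation, for which Gromov-Prokhorov convergence fails \cite{DW26}. Nor does Theorem \ref{icrtth}~(i) provide an exact gauge function for ICRTs. \hfill$\square$
\end{comm}

Section \ref{prelimsec} contains the selection lemma and the facts that we need on L\'evy forests and ICRTs. Theorem \ref{genth} is proved in Section \ref{gensec}. Theorems \ref{levyth}, \ref{icrtth} and \ref{massth} are then proved in Sections \ref{levyproof}, \ref{icrtproof} and \ref{massproof}.

\section{Notation, definitions and preliminary results.}\label{prelimsec}

We write $\sigma\wedge\sigma'$ for the most recent common ancestor of $\sigma$ and $\sigma'$, and $B(\sigma,r)$ for the open ball. Note that $d(\sigma,\sigma')=|\sigma|+|\sigma'|-2|\sigma\wedge\sigma'|$. We enlarge probability spaces with independent uniform variables whenever this is needed. A coupling of two random trees is a coupling of the underlying probability spaces, so it carries along mass measures and height processes.

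\subsection{A selection lemma.}

For $A\subset S\times E$ and $z\in S$, we set $A_z=\{y\in E:(z,y)\in A\}$.

\begin{lemma}\label{select}
Let $S$ and $E$ be standard Borel spaces and let $Q$ be a probability kernel from $S$ to $E$. Let $s$ be an $S$-valued random variable and let $W_1,W_2,\dots$ be random variables with values in $E\cup\{\partial\}$. Assume that for every Borel set $A\subset S\times E$, a.s.\ on the event $\{Q(s,A_s)>0\}$ there is $j$ such that $(s,W_j)\in A$. Then there is a random index $J$ such that the conditional law of $W_J$ given $s$ is $Q(s,\cdot)$.
\end{lemma}

\pf Set $u_0=1$ and $R_0(dz\,dy)=\bP(s\in dz)Q(z,dy)$. We define inductively random variables $u_j\in[0,1]$ and measures $K_j,R_j$ on $S\times E$ by
$$K_j=\bE\big[u_{j-1};(s,W_j)\in\cdot\,\big],\qquad R_j=R_{j-1}-K_j\wedge R_{j-1},\qquad u_j=u_{j-1}\big(1-g_j(s,W_j)\big).$$
Here $g_j\in[0,1]$ is a density of $K_j\wedge R_{j-1}$ with respect to $K_j$, and $g_j(\cdot,\partial)=0$. By induction, the first marginal of $R_j$ is $\bE[u_j;s\in\cdot\,]$. Moreover, the measure $\bE[u_j;(s,W_j)\in\cdot\,]=K_j-K_j\wedge R_{j-1}$ is singular with respect to $R_j$.

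Let $u$ and $R$ be the decreasing limits of $u_j$ and $R_j$. There is a Borel set $A$ that carries $R$ and satisfies $\bE[u;(s,W_j)\in A]=0$ for all $j$. Set $S_0=\{z:Q(z,A_z)=0\}$. The assumption gives $\bE[u;s\notin S_0]=0$. On the other hand,
$$\bE[u;s\in S_0]=R\big(A\cap(S_0\times E)\big)\leq R_0\big(A\cap(S_0\times E)\big)=0 .$$
Thus $u=0$ a.s.\ and $R=0$. Take $J=j$ with conditional probability $u_{j-1}-u_j$. The law of $(s,W_J)$ is $\sum_jK_j\wedge R_{j-1}=R_0$. \cqfd

\subsection{L\'evy forests and their Galton-Watson subforests.}\label{levysec}

Let $\psi$ satisfy (\ref{psi}). The height process takes values in $[0,\infty]$, it is a.s.\ finite at each fixed time, and $H_0=H_\zeta=0$. On $\{t\leq\zeta:H_t<\infty\}$, the formula $H_s+H_t-2\inf_{[s\wedge t,s\vee t]}H$ defines a pseudo-metric that satisfies the four points inequality. The L\'evy forest $\cT$ is the smallest complete $\bR$-tree that contains the quotient space. Let $p$ be the canonical projection. Then $\rho=p(0)$, the measure $\mass$ is the image of Lebesgue measure under $p$, and
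\begin{equation}\label{meet}
|p(s)\wedge p(t)|=\inf_{[s,t]}H,\qquad s\leq t .
\end{equation}

Take an independent Poisson process on $[0,\infty)^2$ with unit intensity. A time $q\leq\zeta$ is a \emph{$\lambda$-mark} if there is an atom $(q,y)$ with $y\leq\psi(\lambda)$. It is a \emph{mark} if it is a $\lambda$-mark for some $\lambda$. Let $F_\lambda\subset\cT$ be the subtree spanned by $\rho$ and the images of the $\lambda$-marks. If $q<t<q'$, then $p(q)\wedge p(q')$ is an ancestor of $p(t)$, and by lower semicontinuity it tends to $p(t)$ as $q\uparrow t$ and $q'\downarrow t$ along marks. Hence
\begin{equation}\label{dense}
\textstyle\bigcup_\lambda F_\lambda\ \textrm{ is dense in }\cT .
\end{equation}
Every subtree above a point of $\cT$ is open, so it meets some $F_\lambda$ and contains the image of a mark. In particular, each branch point of $\cT$ is a branch point of $F_\lambda$ for all large $\lambda$. By (\ref{meet}), the marks that are mapped into a given subtree form an interval of the set of marks. We order subtrees according to these intervals.

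We use the following result (\cite{DLG02}, Theorem 3.2.1, together with the remark after it, which removes the continuity assumption on $H$). \emph{The ordered forest $F_\lambda$, whose leaves are the $\lambda$-marks, is the genealogy of a continuous-time Galton-Watson process started from a Poisson number of particles with mean $x\lambda$. Each particle is replaced by $n$ children at rate $r_n(\lambda)$, where}
$$r_0(\lambda)=\frac{\psi(\lambda)}{\lambda},\qquad r_1(\lambda)=0,\qquad r_n(\lambda)=\frac{\lambda^{n-1}|\psi^{(n)}(\lambda)|}{n!},\quad n\geq2 .$$
By Taylor's formula, the total rate is $\psi'(\lambda)$ and
\begin{equation}\label{gf}
\sum_{n\geq0}r_n(\lambda)(z^n-z)=\frac{\psi(\lambda(1-z))}{\lambda},\qquad z\in[0,1].
\end{equation}

\para{The two-colour decomposition.} We describe $F_\mu$ given $F_\lambda$, for $0<\lambda<\mu$, as in Duquesne and Winkel \cite{DW07}. Given $F_\mu$, its leaves are $\lambda$-marks independently with probability $\psi(\lambda)/\psi(\mu)$. Call a particle of $F_\mu$ \emph{black} if the tree it generates contains a $\lambda$-mark, and \emph{red} otherwise. By (\ref{gf}), the probability $z$ of being red solves $\psi(\mu(1-z))=\psi(\lambda)$. Hence a particle is black with probability $\lambda/\mu$. The coloured forest is a two-type Markov branching process whose black part is $F_\lambda$. A black particle splits into $k\geq1$ black and $l\geq 0$ red children, where $k+l\geq2$, at rate
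\begin{equation}\label{rates}
r_{k+l}(\mu)\binom{k+l}{k}\Big(\frac\lambda\mu\Big)^{k-1}\Big(1-\frac\lambda\mu\Big)^l=\frac{\lambda^{k-1}(\mu-\lambda)^l\,|\psi^{(k+l)}(\mu)|}{k!\,l!},
\end{equation}
and the colours are arranged in uniform order. The rates (\ref{rates}) have two consequences.
\begin{itemize}
\item[(C1)] Given $F_\lambda$, red trees are grafted inside its edges at the points of a Poisson process with rate $\psi'(\mu)-\psi'(\lambda)$. Indeed, this is the sum of (\ref{rates}) over $l\geq1$ when $k=1$.
\item[(C2)] Assume $\beta=0$, so that $|\psi^{(n)}(\mu)|=\int r^ne^{-\mu r}\pi(dr)$ for $n\geq2$. Given $F_\lambda$, the number of red children at a vertex with $k\geq2$ black children is mixed Poisson with mean $(\mu-\lambda)\Delta$, where the law of $\Delta$ is proportional to $r^ke^{-\lambda r}\pi(dr)$. At the root it is Poisson with mean $(\mu-\lambda)x$.
\end{itemize}

\begin{lemma}\label{tall}
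Assume that (\ref{grey}) fails and fix $a,\lambda>0$. The probability that the tree generated by a black particle of $F_\mu$ has height at most $a$ tends to $0$ as $\mu\to\infty$.
\end{lemma}

\pf Consider the tree generated by one particle of $F_\mu$. Write $1-u(t)/\mu$ for the probability that its height is at most $t$. Write $1-y(t)/\mu$ for the probability that, in addition, the particle is red. The backward equations and (\ref{gf}) give
$$u'=-\psi(u),\qquad y'=\psi(\lambda)-\psi(y),\qquad u(0)=y(0)=\mu .$$
The probability in the statement is $(y(a)-u(a))/\lambda$. Since $y\geq u$, $\psi$ is convex and $u$ decreases, we have $(y-u)'\leq\psi(\lambda)-\psi'(u(a))(y-u)$ on $[0,a]$. Therefore
$$y(a)-u(a)\leq\frac{\psi(\lambda)}{\psi'(u(a))} .$$
Now $\int_{u(a)}^\mu dv/\psi(v)=a$. As (\ref{grey}) fails, $u(a)\to\infty$ when $\mu\to\infty$, and $\psi'(u(a))\to\infty$ by (\ref{psi}). \cqfd

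\subsection{The line-breaking construction of ICRTs.}\label{icrtsec}

We follow \cite{BR}, Section 2.1. For each $i\geq1$ with $\theta_i>0$, let $\xi_i$ be exponential with rate $\theta_i$, these variables being independent. Set $w=\theta_0^2\,dy+\sum_i\theta_i\delta_{\xi_i}$, which is a locally finite measure on $[0,\infty)$. Given $w$, let $Y_1<Y_2<\dots$ be a Poisson process with intensity $w([0,y])\,dy$. It cuts the half-line into \emph{sticks} $I_1=[0,Y_1]$ and $I_j=(Y_{j-1},Y_j]$, $j\geq2$. Let $w_j$ be the restriction of $w$ to $[0,Y_j]$, normalised to have mass one. Given $w$ and $(Y_j)$, the stick $I_j$, $j\geq2$, is glued by its left end at a point $Z_j$ with law $w_{j-1}$, the $Z_j$ being independent. This defines a tree metric on $[0,\infty)$. Its completion, rooted at $0$, is the ICRT $\cT$. We write $T_j$ for $[0,Y_j]$ seen as a subtree of $\cT$. We need three facts from \cite{BR}.
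\begin{itemize}
\item[(B1)] (Theorem 3.1.) A.s.\ $w_j$ converges weakly on $\cT$ to the mass measure $\mass$, whose support is $\cT$.
\item[(B2)] (Section 4.2.) A.s.\ the weights $w(I_j)$ tend to $0$.
\item[(B3)] (Section 2.1.) Given $w$, the pairs $(Y_{j-1},Z_j)$ form a Poisson process with intensity $\un_{\{z\leq y\}}dy\,w(dz)$. When $\theta_0=0$ the tree can thus be built from independent Poisson processes $\Pi_i$ with rates $\theta_i$: the first point of $\Pi_i$ is $\xi_i$, and each later point starts a stick that is glued at $\xi_i$.
\end{itemize}
By (B3), infinitely many sticks are glued on $T_1$, and infinitely many are glued at each $\xi_i$. Set $p_j=w_j(I_j)$. For $j\geq2$ we have $p_j^2\leq w(I_j)\big(w(T_{j-1})^{-1}-w(T_j)^{-1}\big)$, so (B2) yields
\begin{equation}\label{eta}
\eta_n:=\sum_{j>n}p_j^2\longrightarrow0\qquad\textrm{a.s.}
\end{equation}

Let us now condition on $w$ and $(Y_j)$. Set $\cF_n=\sigma(Z_2,\dots,Z_n)$ and let $\cG_n$ be generated by the variables $Z_j\un_{\{Z_j>Y_n\}}$, $j>n$. Each connected component $C$ of $\cT\setminus T_n$ starts with a stick that is glued at some point $Z_C\in T_n$. The \emph{height} of $C$ is $\sup_{\sigma\in C}d(Z_C,\sigma)$. The independence of the $Z_j$ gives the following property.
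\begin{itemize}
\item[(R)] The components of $\cT\setminus T_n$, seen as rooted trees, are $\cG_n$-measurable. Given $\cF_n\vee\cG_n$, their attachment points $Z_C$ are i.i.d.\ with law $w_n$.
\end{itemize}

\section{Proof of Theorem \ref{genth}.}\label{gensec}

We first check that $\cU_1$ and $\cU_\infty$ are generic. Their branch points are the marks, which are dense, and (G1) is clear. The height of a mark is its own exponential variable plus the height of the origin of its half-line. Listing distinct marks by generation, we see that their heights have a joint density, which gives (G2). For (G3), condition on the finitely many exponential variables that locate $e,c_1,\dots,c_n$. The geodesic $\seg{\rho}{e}$ lies in finitely many half-lines. Each of them still carries an infinite i.i.d.\ sample, which a.s.\ meets any given set of positive length.

\medskip

A \emph{configuration} is a tuple $\bc=(c_0,\dots,c_n)$ that is closed under $\wedge$, where $c_0=\rho$ and $c_1,\dots,c_n$ are distinct branch points. Its \emph{type} records which $c_i$ are ancestors of which, and the left-right order of incomparable pairs. Its \emph{shape} consists of its type and of $(|c_1|,\dots,|c_n|)$. The shape determines the distances $d(c_i,c_j)$.

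Suppose that $\bc$ and $(\bc,b)$ are configurations. Then one of the following two cases occurs.
\begin{itemize}
\item[--] \emph{Inner extension}: $b$ lies strictly between some $c_i$ and its closest strict ancestor $c_{i'}$ in $\bc$. The type of $(\bc,b)$ is determined by $i$. The admissible values of $|b|$ are those in $(|c_{i'}|,|c_i|)$.
\item[--] \emph{Outer extension}: $b$ lies in a subtree above some $c_i$ that does not meet $\bc$. The type of $(\bc,b)$ is determined by $i$ and by the position of this subtree relative to the subtrees above $c_i$ that meet $\bc$. The admissible values of $|b|$ are those in $(|c_i|,\infty)$.
\end{itemize}

\begin{lemma}\label{extend}
Let $\cT_1$ satisfy (G2) and let $\cT_2$ be generic. If $\cT_2$ has root degree one, assume the same of $\cT_1$. Let $\bc^1$ and $\bc^2$ be random configurations of $n+1$ points in $\cT_1$ and $\cT_2$ whose shapes have the same law. Let $b^1$ be a random branch point such that $(\bc^1,b^1)$ is a configuration. Then there is a random branch point $b^2$ such that $(\bc^2,b^2)$ is a configuration whose shape has the same law as that of $(\bc^1,b^1)$.
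\end{lemma}

\pf Let $Q(z,\cdot)$ be the conditional law of the pair formed by the type of $(\bc^1,b^1)$ and $|b^1|$, given that $\bc^1$ has shape $z$. By (G2), the vector $(|c^1_1|,\dots,|c^1_n|,|b^1|)$ has a density. Hence, for almost every $z$, the law $Q(z,\cdot)$ is carried by admissible extensions and is absolutely continuous in the height variable. If the root degrees are one and $n\geq1$, it does not charge outer extensions at the root.

Let $s$ be the shape of $\bc^2$ and let $(b_j)$ list the branch points of $\cT_2$. If $(\bc^2,b_j)$ is a configuration, let $W_j$ be the pair formed by its type and $|b_j|$. Otherwise set $W_j=\partial$. It is enough to check the assumption of Lemma \ref{select}.

Fix a Borel set $A$ and suppose that $Q(s,A_s)>0$. Then a.s.\ there is a type $\tau$, charged by $Q(s,\cdot)$, such that the set $D$ of the admissible heights $t$ with $(s,\tau,t)\in A$ has positive Lebesgue measure. There are finitely many types, so $D$ is the section at $(|c^2_1|,\dots,|c^2_n|)$ of one of finitely many deterministic Borel sets. We may therefore apply (G3) to it.

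If $\tau$ is an inner extension below $c^2_i$, take $e=c^2_i$. If $\tau$ is an outer extension at $c^2_i$, then (G1) provides a subtree $C$ above $c^2_i$ that does not meet $\bc^2$ and has the prescribed position. Since $C$ is unbounded and branch points are dense, we can take a branch point $e\in C$ such that $D\cap(0,|e|)$ has positive measure. In both cases (G3) yields a branch point $b_j\in\seg{\rho}{e}$ with $|b_j|\in D$. Then $(\bc^2,b_j)$ is a configuration of type $\tau$, and $(s,W_j)\in A$. \cqfd

The next lemma contains the second assertion of Theorem \ref{genth}, which is the case $\bc^1=\bc^2=(\rho)$.

\begin{lemma}\label{backforth}
Let $\cT_1$ and $\cT_2$ be generic with the same root degree. Let $\bc^1$ and $\bc^2$ be random configurations of $n+1$ points whose shapes have the same law. Under some coupling, a.s.\ an order-preserving isometry from $\cT_1$ onto $\cT_2$ maps $\bc^1$ to $\bc^2$.
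\end{lemma}

\pf We define a \emph{step from $\cT_1$} as follows. Let $b$ be the first branch point in the list of $\cT_1$ that is not in $\bc^1$, and let $a$ be the point of $\bigcup_i\seg{\rho}{c^1_i}$ that is closest to $b$. If $a$ is not in $\bc^1$, then $a$ is a branch point, and we append it to $\bc^1$ as an inner extension. If $a$ is in $\bc^1$, we append $b$ as an outer extension. We then extend $\bc^2$ by Lemma \ref{extend}. After at most two consecutive steps from $\cT_1$, the point $b$ belongs to the configuration. Steps from $\cT_2$ are defined symmetrically.

Perform two steps from $\cT_1$, two steps from $\cT_2$, and so on. This gives, on two separate probability spaces, enumerations $(c^1_i)_{i\geq1}$ and $(c^2_i)_{i\geq1}$ of all the branch points of $\cT_1$ and $\cT_2$. The two infinite sequences of shapes have the same law. Couple the two spaces so that these sequences coincide, for instance by making them conditionally independent given the common sequence. Then $c^1_i\mapsto c^2_i$ is an order-preserving isometry between dense subsets, and it extends to the two trees by completeness. \cqfd

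For the last assertion of Theorem \ref{genth} we perform steps from $\cT_1$ only. They exhaust the branch points of $\cT_1$, and the same coupling gives an isometric embedding of $\cT_1$ in $\cT_2$. \cqfd

\section{Proof of Theorem \ref{levyth}.}\label{levyproof}

\begin{lemma}\label{levygen}
Every L\'evy forest satisfies (G2) and (G3), and its branch points are dense in every edge of every $F_\lambda$. If (\ref{grey}) fails, the forest is generic with infinite root degree.
\end{lemma}

\pf Any finite set of branch points of $\cT$ consists of vertices of $F_\lambda$ for some integer $\lambda$. Given the combinatorial structure of $F_\lambda$, the heights of its non-root vertices are an invertible linear function of its edge lengths, which are i.i.d.\ exponential. This gives (G2).

Given $F_\lambda$, consider a subset of $F_\lambda$ of positive length. Since $\psi'(\mu)\to\infty$, (C1) shows that it a.s.\ contains a branch point of $\cT$. This gives (G3) and the density in the edges of $F_\lambda$. By (\ref{dense}), branch points are dense in $\cT$.

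Suppose now that (\ref{grey}) fails. Then $\beta=0$. By (C2), the number of red children at the root, or at a given branch point of $F_\lambda$, tends to infinity in probability as $\mu\to\infty$. The colours are in uniform order. Hence a.s.\ there are subtrees of $\cT$ before, after and between the black children. Any two subtrees above the same point are black for large $\lambda$, so the order is dense and has no first or last element.

Finally, each subtree above the root or above a branch point starts with an edge of $F_\lambda$ for some integer $\lambda$. Fix the Ulam-Harris label of an edge and condition on its presence in $F_\lambda$. The part of $F_\mu$ that starts with this edge is the tree generated by a black particle. By Lemma \ref{tall}, the corresponding subtree of $\cT$ is a.s.\ unbounded. This proves (G1). \cqfd

Together with Theorem \ref{genth}, this proves the last sentence of Theorem \ref{levyth}. We next pass from trees to height processes.

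\begin{lemma}\label{timechange}
Under any coupling of two L\'evy forests, a.s.\ the following holds. If there is an order-preserving isometry $\Phi$ from $\cT_1$ onto $\cT_2$, then there is an increasing homeomorphism $\varphi:[0,\zeta_1]\to[0,\zeta_2]$ such that $H^2\circ\varphi=H^1$.
\end{lemma}

\pf We first consider one forest. Let $\mathcal C$ be the set of all subtrees above branch points. For $C\in\mathcal C$, let $h(C)$ be the height of the branch point at which $C$ is attached. Let $J_C$ be the open interval between the infimum and the supremum of the marks mapped into $C$. It is not empty, because $C$ contains a branch point. Two elements of $\mathcal C$ are nested or disjoint. In the first case their intervals are nested, and in the second case their intervals are disjoint and in the same order. We make three observations.

\smallskip\noindent
{\bf (I)} \emph{For all $t\leq\zeta$ we have $H_t=\sup\{h(C):t\in J_C\}$, with $\sup\emptyset=0$.} If $t\in J_C$, there are marks $q<t<q'$ mapped into $C$, and $H_t\geq|p(q)\wedge p(q')|>h(C)$ by (\ref{meet}). Conversely, let $0<h<H_t$. By lower semicontinuity there are marks $q<t<q'$ with $|p(q)\wedge p(q')|>h$. Some strict ancestor of $p(q)\wedge p(q')$ of height larger than $h$ is a branch point. The subtree $C$ above it that contains $p(q)$ and $p(q')$ satisfies $t\in J_C$.

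\smallskip\noindent
{\bf (II)} \emph{Every non-empty open subinterval of $[0,\zeta]$ contains the closure of some $J_C$.} Take marks $q<q''<q'$ in the interval. Their images are distinct leaves of some $F_\lambda$. Take a branch point inside the edge of $F_\lambda$ that ends at $p(q'')$, and let $C$ be the subtree above it that contains $p(q'')$. Then $J_C\subset(q,q')$.

\smallskip\noindent
{\bf (III)} \emph{The ordered tree determines the order of the endpoints of the intervals $J_C$.} Say that $D\in\mathcal C$ comes after the right end of $J_C$ if $D$ is to the right of $C$. Say that it comes after the left end of $J_C$ if it is to the right of $C$ or is contained in $C$. Define ``comes before'' symmetrically. We claim that two endpoints satisfy $e<e'$ if and only if some $D$ comes after $e$ and before $e'$. The condition is sufficient because it forces $\emptyset\neq J_D\subset(e,e')$. For necessity, use (II) to find $D$ such that the closure of $J_D$ lies in $(e,e')$. Such a $D$ contains neither of the two subtrees that define $e$ and $e'$, so it comes after $e$ and before $e'$.

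\smallskip
By (III), $\Phi$ induces an increasing bijection between the sets of endpoints of the two forests. These sets are dense by (II), so the bijection extends to an increasing homeomorphism $\varphi$. We have $\varphi(J_C)=J_{\Phi(C)}$ and $h(\Phi(C))=h(C)$, and (I) completes the proof. \cqfd

We can now prove the equivalences. Since a time change does not affect the coded tree, (ii) implies (i).

Assume (iii). If both mechanisms fail (\ref{grey}), then (ii) follows from Lemma \ref{levygen}, Theorem \ref{genth} and Lemma \ref{timechange}. Otherwise $\psi_2(\lambda)=c\,\psi_1(\lambda/c)$ with $c=x_1/x_2$. We may then take $X^2_t=X^1_{ct}/c$, which gives $\zeta_2=\zeta_1/c$ and $H^2_t=H^1_{ct}$. So (ii) holds again.

Finally, assume (i) and suppose that one mechanism satisfies (\ref{grey}). Both forests are then bounded, so by Lemma \ref{levygen} the other mechanism satisfies (\ref{grey}) too. The height of $\cT_i$ is at most $a$ with probability $\exp(-x_iv_i(a))$, where $\int_{v_i(a)}^\infty d\lambda/\psi_i(\lambda)=a$ (\cite{DLG02}, Section 1.4). Hence $x_1v_1=x_2v_2$. Differentiating gives $x_1\psi_1(v_1)=x_2\psi_2(v_2)$. As $\lambda=x_iv_i(a)$ ranges over $(0,\infty)$, we obtain (iii). \cqfd

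\section{Proof of Theorem \ref{icrtth}.}\label{icrtproof}

\subsection{The compact case.}

Assume (\ref{amp}). Throughout this subsection, $\bP$ and $\bE$ are conditional on $w$ and $(Y_j)$. By compactness, $\delta_n:=\sup_\sigma d(\sigma,T_n)$ tends to $0$. Fix $\varepsilon>0$. For a component $C$ of $\cT\setminus T_j$, set $a_C=\#(A_\varepsilon\cap C)$. This number is $\cG_j$-measurable, and it is positive if and only if $C$ has height larger than $\varepsilon$. Summing over the components of $\cT\setminus T_j$, we define
$$N_j=\sum_Ca_C\qquad\textrm{and}\qquad S_j=\frac1{N_j^2}\sum_Ca_C(a_C-1)\in[0,1].$$
Here and in the next proof, fractions are read as $0$ when $N_j=0$. The main point is that no small subtree carries a sizeable part of $A_\varepsilon$, uniformly in $\varepsilon$.

\begin{lemma}\label{simpson}
For all $\varepsilon>0$ and $n\geq1$, we have $\bE[S_n]\leq\eta_n+3\sqrt{\eta_n}$.
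\end{lemma}

\pf Let $j\geq2$. When we pass from $\cT\setminus T_j$ to $\cT\setminus T_{j-1}$, the components attached to $I_j$ merge with $I_j$, and the other components are unchanged. Write $\chi_C=\un_{\{Z_C\in I_j\}}$ and $e_j=\#(A_\varepsilon\cap I_j)$. No point of $A_\varepsilon$ is a strict ancestor of another, so $e_j\in\{0,1\}$. Since $N_{j-1}=N_j+e_j$, we get
\begin{equation}\label{recur}
S_{j-1}\leq S_j+\frac1{N_j^2}\sum_{C\neq C'}a_Ca_{C'}\chi_C\chi_{C'}+\frac{2}{N_j^2}\sum_Ca_C\chi_Ce_j .
\end{equation}
By (R), the middle term has expectation at most $p_j^2$.

To bound the last term, let $C$ satisfy $a_C\geq1$, and fix $\cG_j$ and the attachment points of the other components. Then $e_j$ is a function of $Z_C$, and this function is constant on $T_{j-1}$. Suppose that $Z_C\in I_j$ and that $I_j$ contains a point $\sigma\in A_\varepsilon$. As $C$ has height larger than $\varepsilon$, it is attached strictly below $\sigma$. Moving $C$ to $T_{j-1}$ thus leaves $\cT^\sigma$ unchanged, and $e_j$ remains equal to $1$. Hence $e_j$ takes its largest value when $Z_C\in T_{j-1}$, and consequently
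$$\bE[\chi_Ce_j\,|\,\cG_j]\leq p_j\,\bE[e_j\,|\,\cG_j].$$
Therefore (\ref{recur}) yields $\bE[S_{j-1}]\leq\bE[S_j]+p_j^2+2p_j\bE[e_j/N_j]$.

We have $S_j=0$ as soon as $\delta_j\leq\varepsilon$, so $\bE[S_j]\to0$. Summing over $j>n$ gives
$$\bE[S_n]\leq\eta_n+2\,\bE\Big[\sum_{j>n}p_j\frac{e_j}{N_j}\Big].$$
The integers $N_j$ for which $e_j=1$ are pairwise distinct. By the Cauchy-Schwarz inequality, the last sum is at most $\sqrt{\eta_n}\,(\sum_{i\geq1}i^{-2})^{1/2}\leq\frac32\sqrt{\eta_n}$. \cqfd

\para{Convergence of $\nu_\varepsilon$.} Fix rational points $q_1,\dots,q_k$ of $[0,\infty)\subset\cT$ and set $f(\sigma)=\prod_{i\leq k}(1\wedge d(\sigma,q_i))$. This function is $k$-Lipschitz with values in $[0,1]$. Let $n$ be so large that $T_n$ contains all the $q_i$. Then the restriction of $f$ to $T_n$ is $\cF_n$-measurable. On $\{N_n\geq1\}$, set
$$V=\frac1{N_n}\sum_Ca_Cf(Z_C),$$
where the sum is over the components of $\cT\setminus T_n$. At most $n$ points of $A_\varepsilon$ lie in $T_n$, so
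$$|\nu_\varepsilon(f)-V|\leq k\delta_n+n/N_n .$$
By (R), given $\cF_n\vee\cG_n$, the variable $V$ has mean $w_n(f)$ and variance at most $\sum_C(a_C/N_n)^2=S_n+1/N_n$. Since $\cT\setminus T_n$ has infinitely many components, $N_n\to\infty$ a.s.\ as $\varepsilon\to0$. Lemma \ref{simpson} then gives
$$\limsup_{\varepsilon\to0}\bE\big|\nu_\varepsilon(f)-\mass(f)\big|\leq\bE[1\wedge k\delta_n]+\big(\eta_n+3\sqrt{\eta_n}\big)^{1/2}+\bE\big|w_n(f)-\mass(f)\big| .$$
The right-hand side tends to $0$ as $n\to\infty$, by (\ref{eta}) and (B1). So $\nu_\varepsilon(f)\to\mass(f)$ in probability, and this remains true when the conditioning is removed.

The functions $f$ form a countable family. By the Stone-Weierstrass theorem, they span with the constants a dense subspace of the continuous functions on $\cT$. Hence every sequence of values of $\varepsilon$ that tends to $0$ has a subsequence along which $\nu_\varepsilon\to\mass$ weakly a.s. This proves the first assertion of (i).

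\para{The metric determines $\theta$.} We view $w$ as a measure on $\cT$. Let $b$ be a branch point and let $a\in\seg{\rho}{b}$ be the root or a branch point, possibly equal to $b$. Let $L_\varepsilon(a,b)$ be the number of components of $\cT\setminus\seg{\rho}{b}$ of height larger than $\varepsilon$ that are attached to $\seg{a}{b}$. If $b\in T_n$, this number differs by at most $n$ from the number of components of $\cT\setminus T_n$ with the same two properties. List the components of $\cT\setminus T_n$ by decreasing height. By (R) and the law of large numbers, a.s.
$$\lim_{\varepsilon\to0}\frac{L_\varepsilon(a,b)}{L_\varepsilon(a',b')}=\frac{w(\seg{a}{b})}{w(\seg{a'}{b'})}$$
for all such pairs with $w(\seg{a'}{b'})>0$.

Now let $\cT'$ be an ICRT with parameter $\theta'$, coupled so as to be isometric to $\cT$. It is compact, so the same formula holds in $\cT'$. An isometry therefore multiplies the weights of all the segments $\seg{a}{b}$ by a common factor $c\in(0,\infty)$. The atoms of $w$ sit at branch points and have weights $\theta_i$, $i\geq1$, and the diffuse part of $w$ is $\theta_0^2$ times length. Thus $\theta'_i=c\,\theta_i$ for $i\geq1$, and $(\theta'_0)^2=c\,\theta_0^2$. The normalisation $\sum_{i\geq0}\theta_i^2=\sum_{i\geq0}(\theta'_i)^2=1$ forces $c=1$. \cqfd

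\subsection{The non-compact case.}

Part (ii) follows from Theorem \ref{genth} and the next lemma.

\begin{lemma}\label{icrtgen}
If (\ref{amp}) fails, the ICRT is generic with root degree one.
\end{lemma}

\pf Here $\theta_0=0$ and $\sum\theta_i=\infty$. The root has degree one. The branch points are the $\xi_i$, and there are infinitely many subtrees above each of them. With uniform labels, these subtrees form a dense order without first or last element.

\para{Axioms (G2) and (G3).} We use the processes $\Pi_i$ of (B3). Fix an integer $y$. The process $\Pi_i$ has two points in $[0,y]$ with probability at most $\theta_i^2y^2$, which is summable. Thus a.s., for all large $k$, the metric of $\cT$ on $[0,y]$ is that of the tree $\cT^{(k)}$ built from $\Pi_1,\dots,\Pi_k$ only.

Condition on the numbers of points of $\Pi_1,\dots,\Pi_k$ in $[0,y]$ and on the way they interlace. These points then have a joint density. In $\cT^{(k)}$ we have $|\xi_i|=\xi_i$ on the first stick. On the other sticks we have $|\xi_i|=\xi_i-Y+|\xi_{i'}|$, where $Y$ is the last cut before $\xi_i$ and $\xi_{i'}<\xi_i$. So the map that keeps the cuts and replaces each $\xi_i$ by $|\xi_i|$ is linear and triangular with unit diagonal. This gives (G2).

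Next, let $D\subset[0,y]$ be a set of positive Lebesgue measure that is determined by $\Pi_1,\dots,\Pi_k$. Given these processes, the events $\{\xi_i\in D\}$, $i>k$, are independent. Their probabilities are at least $\theta_ie^{-y}\mathrm{Leb}(D)$, so one of them occurs a.s. Taking intervals for $D$ shows that branch points are dense. To obtain (G3), take for $D$ the set of the points of $\seg{\rho}{e}$ with the prescribed heights, computed in $\cT^{(k)}$, where $e,c_1,\dots,c_n$ are among those of $\xi_1,\dots,\xi_k$ that lie in $[0,y]$.

\para{All subtrees are unbounded.} We condition on $w$ and $(Y_j)$. Let $\Omega_\varepsilon$ be the event that, for every $n$, some component of $\cT\setminus T_n$ has height larger than $\varepsilon$. Since $\cT$ is complete and not compact, a.s.\ $\Omega_\varepsilon$ occurs for some rational $\varepsilon>0$. Let $q>0$ be a rational point of $[0,\infty)\subset\cT$, and let $\Gamma$ be the event that $q$ has a descendant at distance larger than $\varepsilon$. If $q\in T_n$, then $\Gamma$ occurs as soon as a component of $\cT\setminus T_n$ of height larger than $\varepsilon$ is attached to $\cT^q$. Thus (R) gives
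$$\bP(\Gamma\,|\,\cF_n)\geq w_n(\cT^q)\,\bP(\Omega_\varepsilon\,|\,\cF_n).$$
A.s.\ $q$ is not a cut, so $\cT^q$ has non-empty interior. By (B1), $\liminf_nw_n(\cT^q)>0$. The two conditional probabilities converge a.s.\ to $\un_\Gamma$ and $\un_{\Omega_\varepsilon}$. Hence $\Gamma$ occurs a.s.\ on $\Omega_\varepsilon$.

Rational points are dense in every geodesic of positive length. So, on $\Omega_\varepsilon$, every positive rational point has a rational descendant at distance larger than $\varepsilon$. By iteration it has descendants at arbitrarily large distances. Each subtree above the root or above a branch point contains such a point, and (G1) follows. \cqfd

\section{Proof of Theorem \ref{massth}.}\label{massproof}

For a compact L\'evy forest, $\mass$ is the integral over levels of the local time measures, and these are limits of normalised counts of subtrees (\cite{DLG05}, Section 4.2; see also the introduction of \cite{Du}). So $\mass$ is intrinsic. For a compact ICRT, Theorem \ref{icrtth} provides a deterministic sequence $\varepsilon_k\to0$ along which $\nu_{\varepsilon_k}\to\mass$ a.s. We take for $M_T$ the weak limit of $\nu_{\varepsilon_k}$ when $T$ is compact and this limit exists, and $M_T=0$ otherwise.

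From now on $\cT$ is non-compact. It is generic by Lemmas \ref{levygen} and \ref{icrtgen}. Let $M$ be a metric rule as in the statement.

\begin{lemma}\label{heightonly}
For every $r>0$ there is a deterministic Borel function $f_r:(0,\infty)\to[0,\infty]$ such that a.s.\ $M_\cT(B(b,r))=f_r(|b|)$ for all branch points $b$.
\end{lemma}

\pf Let $b=b_J$, where $J$ is an independent geometric index, and set $G=M_\cT(B(b,r))$. It suffices to show that $G$ is a.s.\ a Borel function of $|b|$. If it is not, there is $y$ such that $g(|b|):=\bP(G\leq y\mid|b|)$ belongs to $(0,1)$ with positive probability. Let $\bP_1$ and $\bP_2$ be the probability measures whose densities with respect to $\bP$ are proportional to
$$\un_{\{G\leq y\}}\big(1-g(|b|)\big)\qquad\textrm{and}\qquad\un_{\{G>y\}}\,g(|b|).$$
The tree is generic under both. Under both, the law of $|b|$ has a density proportional to $g(1-g)$ with respect to its law under $\bP$. Lemma \ref{backforth}, applied to the configuration $(\rho,b)$, couples $\bP_1$ and $\bP_2$ so that an isometry maps one copy of $(\cT,b)$ onto the other. The two values of $G$ are then equal. This is impossible, because one is at most $y$ and the other exceeds $y$. \cqfd

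For rational $r,\varepsilon>0$, set $D_{r,\varepsilon}=\{t:f_r(t)>\varepsilon\}$. The points of $D_{r,\varepsilon}$ that have a neighbourhood in which $D_{r,\varepsilon}$ is null form a Lebesgue-null set. By (G2), a.s.\ no branch point has its height in this null set. We work on the almost sure event where, for all rational $r$ and $\varepsilon$, this holds together with the conclusion of Lemma \ref{heightonly} and with (G3) for the set $\{(h,t):t\in D_{r,\varepsilon},\ |t-h|<r\}$ and for all rational intervals.

Let $\sigma\neq\rho$ be in the support of $M_\cT$ and let $r<|\sigma|/4$ be a positive rational. Choose a branch point $b\in B(\sigma,r)$. Then $|b|>3r$ and $M_\cT(B(b,r))>\varepsilon$ for some rational $\varepsilon>0$. Hence $|b|\in D_{r,\varepsilon}$, and $D_{r,\varepsilon}\cap(|b|-r,|b|+r)$ has positive measure. Choose a branch point $a\in\seg{\rho}{b}$ with $2r<d(a,b)<3r$.

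By (G1) and (G3), each of the infinitely many subtrees above $a$ contains a branch point $b'$ whose height lies in $D_{r,\varepsilon}\cap(|b|-r,|b|+r)$. We have $r<d(a,b')<4r$. So the balls $B(b',r)$ are pairwise disjoint and contained in $B(\sigma,9r)$, and each has measure larger than $\varepsilon$. Therefore $M_\cT(B(\sigma,9r))=\infty$, and $r$ can be taken arbitrarily small.

By separability, an open set $O\subset\cT\setminus\{\rho\}$ of positive measure meets the support of $M_\cT$. It follows that $M_\cT(O)=\infty$, which is the second assertion of the theorem. If $\mass$ were intrinsic, the corresponding rule would satisfy the measurability assumption. Since $0<\mass(\cT\setminus\{\rho\})<\infty$, this is impossible. \cqfd

\end{document}
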